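# Hearing a feedback system: frozen arguments in an unknown medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse spectral theory of operators with frozen argument recovers a feedback coefficient in one dimension, assuming that the medium and the sensor position are known. We treat the operator $-\Delta_g u+Vu+\sum_{j=1}^N q_j\,u(a_j)$ on a compact manifold of dimension at least two, with every ingredient unknown. Spectral data collected in an arbitrarily small window always determine the manifold, the metric and $V$. They determine the entire feedback, including the number and positions of the sensors, if and only if no eigenfunction is hidden from the window. The main step is a new form of the Belishev–Kurylev theorem: Gel'fand's inverse problem remains uniquely solvable when the data are known only modulo operators of finite rank. In dimension one we prove a four-spectra theorem for the unknown triple $(V,q,a)$, and show that the unconditional determination of the medium fails.

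## 1. Introduction

### 1.1. Previous results

Buterin and Hu [1] study the operator $-y''+q(x)y(a)$ with the conditions
$$y(0)=\gamma y(1),\qquad y'(0)=\gamma y'(1). \tag{1}$$
It models a system with feedback: a sensor at $a$ drives a source with profile $q$. They prove that, for given $a$, the spectrum determines $q$ if and only if $\gamma\ne\pm1$.

For separated boundary conditions, the spectra were characterized in [2, 3]. Kuznetsova [4] allowed a *known* local potential. Shieh and Tsai [5] allowed several known sensors with one common profile. These operators are all rank-one perturbations of a known operator on an interval. For two sensors with different profiles, Kuznetsova [6] showed that two spectra do not suffice in general, and proved uniqueness under a support restriction. To my knowledge, no previous result recovers the medium together with the feedback, or treats unknown sensors in higher dimensions.

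Without feedback, recovering the medium is Gel'fand's inverse problem. It was solved by the boundary control method of Belishev and Kurylev [7], together with Tataru's unique continuation theorem [8]. See [9, 10, 11] for partial boundary data and [12, 13] for interior data. Isozaki [14] and Katchalov–Kurylev [15] showed that finitely many eigenvalues and eigenfunctions may be omitted. An infinite-rank property of differences of boundary maps in the conductivity problem is used in [16].

The boundary control method relies on self-adjointness and finite propagation speed. A frozen argument destroys both.

### 1.2. Setting

A *medium* is a compact connected smooth Riemannian manifold $(M,g)$ of dimension $d\ge2$, with possibly empty smooth boundary, together with a real potential $V\in C^\infty(M)$. Write $M^\circ$ for the interior, and fix $p\in(d,\infty)$. A *system* is an operator
$$L=H+K,\qquad H=-\Delta_g+V,\qquad Ku=\sum_{j=1}^N q_j\,u(a_j).$$
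Here $N\ge0$, the sensors $a_j\in M^\circ$ are distinct, and the profiles $q_j\in L^p(M)$ are nonzero and complex valued. The domain is $D=W^{2,p}\cap W^{1,p}_0\subset C^1(M)$. The spectrum $\sigma(L)$ is discrete (see Section 5).

A *window* $O$ is a nonempty connected open subset of $M^\circ$ or of $\partial M$. To an input $f\in C_c^\infty(O)$ we associate a problem for $u\in W^{2,p}(M)$ and an output $\mathcal Bu$:
$$
\begin{array}{llll}
\text{interior window:}&(L-\lambda)u=f,& u|_{\partial M}=0,& \mathcal Bu=u|_O;\\
\text{boundary window:}&(L-\lambda)u=0,& u|_{\partial M}=f,& \mathcal Bu=\partial_\nu u|_O .
\end{array}\tag{2}
$$
For $\lambda\notin\sigma(L)$, the *response* is $\Lambda_L(\lambda)f=\mathcal Bu$. It is the local resolvent in the first case and the local Dirichlet-to-Neumann map in the second.

The response can be read off from eigenvalues alone. For $b\in O$, replace $f$ in (2) by $f\cdot(\mathcal Bu)(b)$. This adds one known frozen argument inside the window. Let $\sigma_L(f,b)$ be the set of eigenvalues of the resulting problem. We call these sets the *probed spectra*. Then $\sigma_L(0,b)=\sigma(L)$, and for $\lambda\notin\sigma(L)$,
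$$\lambda\in\sigma_L(f,b)\iff(\Lambda_L(\lambda)f)(b)=1 .$$
Rescaling $f$ shows that the probed spectra determine $\Lambda_L$.

A *hidden mode* is an eigenfunction $\phi$ of $L$ with $\mathcal B\phi=0$. The *hidden subspace* is
$$\mathcal I_L=\{\phi\in L^p(M):\ \mathcal B(L-\lambda)^{-1}\phi=0\ \text{ for all }\lambda\notin\sigma(L)\}.$$

We compare two systems $L,\tilde L$ whose windows are of the same type and are identified by a diffeomorphism. No coefficient is assumed known on the window. The *media are equivalent* if there is an isometry $\Phi:M\to\tilde M$ with $\Phi|_O=\mathrm{id}$ and $\tilde V\circ\Phi=V$. Such a $\Phi$ is unique. The *systems are equivalent* if, in addition, $N=\tilde N$ and, after relabelling, $\Phi(a_j)=\tilde a_j$ and $\tilde q_j\circ\Phi=q_j$.

### 1.3. Results

**Theorem 1 (identification of feedback systems).** Let $d\ge2$.

1. $\Lambda_L=\Lambda_{\tilde L}$ if and only if the media are equivalent and, after they are identified, $\operatorname{Ran}(K-\tilde K)\subset\mathcal I_L$. In particular, the medium is always determined.
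2. The probed spectra determine $L$ up to equivalence, among all systems, if and only if $L$ has no hidden mode.
3. For every medium, window and choice of sensors, the tuples $(q_1,\dots,q_N)$ that produce a hidden mode form a meagre subset of $L^p(M)^N$.
4. Suppose $N=\tilde N=1$, $\Lambda_L=\Lambda_{\tilde L}$, and $L,\tilde L$ have the same eigenvalues with algebraic multiplicities. Then the systems are equivalent, whether or not hidden modes exist.

Theorem 1 rests on the following result about ordinary Schrödinger operators.

**Theorem 2 (Gel'fand's problem modulo finite rank).** Let $d\ge2$. If $\Lambda_H(\lambda)-\Lambda_{\tilde H}(\lambda)$ has finite rank for uncountably many $\lambda$, then the media are equivalent.

Nothing is assumed about the form of the finite-rank error, and it may move every eigenvalue. Thus Theorem 2 also recovers the medium when finitely many feedback channels depend on $\lambda$, as they do under delay or memory.

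In dimension one the response at the endpoints is a $2\times2$ matrix, so Theorem 2 has no analogue. Consider
$$\ell y=-y''+V(x)y+q(x)y(a),\qquad 0<a<1,$$
with complex $V,q\in L^2(0,1)$. Here a hidden mode is a nonzero solution of $\ell y=\lambda y$ with $y=y'=0$ at both ends. Fix $\gamma\ne0,\pm1$. The *four spectra* are the zeros, with multiplicities, of the characteristic determinants for (1) and for
$$y(0)=y(1)=0,\qquad y(0)=y'(1)=0,\qquad y'(0)=y(1)=0 .$$

**Theorem 3 (dimension one).**

1. If $\ell$ has no hidden mode, the four spectra and $a$ determine both $V$ and $q$. If, in addition, the essential support of $q$ contains $0$ and $1$, the four spectra alone determine $(V,q,a)$.
2. There are two real triples without hidden modes, with $a\ne\tilde a$ and $V\neq\tilde V$, that have the same spectrum for every pair of linear boundary conditions on $y(0),y'(0),y(1),y'(1)$.

These are uniqueness results; we do not prove stability or characterize the data. In dimension $d\ge2$ we use a family of spectra, or an operator-valued response, as is usual in Gel'fand's problem.

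**Idea of the proof of Theorem 2.** We continue an isometry from the window as far as possible. Near any point that obstructs the continuation, the two media give different echoes after an arbitrarily short time. Echoes from $r+1$ separated obstructions form a matrix that is diagonal for short times. By Titchmarsh's theorem its convolution determinant is nonzero, which is impossible if the rank is at most $r$. So there are only finitely many obstructions, and for $d\geq 2$ the continuation goes around them.

Continuation through a space of germs is borrowed from the real-analytic argument of Lassas and Uhlmann [17]. Lemma 7 is a local version of the boundary control method. Lemma 9 is an analogue of the Hautus observability test.

## 2. Tools

Adding the same constant to $V$ and $\tilde V$ only shifts $\lambda$. In Sections 2–5 we therefore assume $V,\tilde V\ge1$.

Let $R_\lambda=(H-\lambda)^{-1}$, with symmetric kernel $G_\lambda$. Let $P_\lambda f$ be the solution of (2) with $H$ in place of $L$. Put $\mathsf C(t)=\cos(t\sqrt H)$, and let $B(x,s)$ denote an open metric ball. We use four known facts.

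**(F1) Elliptic unique continuation.** A solution of $(H-\lambda)u=0$ on a connected open set is zero if it vanishes on a nonempty open subset, or has zero Cauchy data on an open piece of $\partial M$.

**(F2) Finite speed and Tataru's theorem** [8, 9]. Waves for $\partial_t^2+H$ travel with speed at most one. Conversely, let $\omega\subset M^\circ$ be open, and let $\mu$ be a distribution with compact support in $M^\circ$. If $\mu(\mathsf C(t)f)=0$ for all $f\in C_c^\infty(\omega)$ and $|t|<s$, then $\mu=0$ on $\{\operatorname{dist}(\cdot,\omega)<s\}$. This is Tataru's theorem for the wave $\mathsf C(t)\mu$, which vanishes on $(-s,s)\times\omega$ and becomes smooth after mollification in $t$.

**(F3) Local recovery at the boundary** ([10, Lemma 2.1 and Remark 2.2], [11, §3]). Let $u^F$ solve $(\partial_t^2+H)u=0$ with zero initial data and Dirichlet data $F$. Let $\Gamma$ be a nonempty open subset of a common boundary window, and let $T>0$. Suppose $\partial_\nu u^F=\partial_\nu\tilde u^F$ on $(0,T)\times\Gamma$ for all $F\in C_c^\infty((0,T)\times\Gamma)$. Then, in boundary normal coordinates, $g=\tilde g$ and $V=\tilde V$ on $\Gamma'\times[0,\varepsilon)$ for some nonempty open $\Gamma'\subset\Gamma$ and some $\varepsilon>0$.

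**(F4) Agmon's estimate** [18]. As $\lambda\to\infty$ along a nonreal ray, $R_\lambda$ is $O(|\lambda|^{-1})$ on $L^p$ and is bounded from $L^p$ to $W^{2,p}$. By interpolation, $\|R_\lambda\|_{L^p\to C(M)}\to0$.

**Lemma 4.** Let $\lambda\notin\sigma(H)$. The functionals $f\mapsto(P_\lambda f)(x)$, $x\in M^\circ$, are linearly independent on $C_c^\infty(O)$.

*Proof.* Suppose $\sum c_j(P_\lambda f)(x_j)=0$ for all $f$, with distinct $x_j$. By Green's formula, $w=\sum c_jG_\lambda(x_j,\cdot)$ satisfies $\mathcal Bw=0$. Since $d\ge2$, the set $M^\circ\setminus\{x_j\}$ is connected, so $w$ vanishes there by (F1). As $w\in L^1$, we get $\sum c_j\delta_{x_j}=(H-\lambda)w=0$. ∎

**Lemma 5.** Let $k_{ij}$, $0\le i,j\le r$, be bounded continuous functions on $[0,\infty)$, with Laplace transforms $\hat k_{ij}$. Let $0<(r+1)\delta\le\kappa$. Suppose that $k_{ij}=0$ on $[0,\kappa)$ for $i\ne j$, and that no $k_{ii}$ vanishes identically on $[0,\delta)$. Then $\det(\hat k_{ij}(\tau))\ne0$ for some $\tau>0$.

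*Proof.* The determinant is the Laplace transform of the determinant of $(k_{ij})$ formed with the convolution product. On $[0,\kappa)$ this convolution determinant equals $k_{00}*\dots*k_{rr}$. By Titchmarsh's convolution theorem [19],
$$\inf\operatorname{supp}(k_{00}*\dots*k_{rr})=\sum_i\inf\operatorname{supp}k_{ii}<\kappa .$$
So the convolution determinant is nonzero, and hence so is its Laplace transform. ∎

## 3. Proof of Theorem 2 for an interior window

Put $E_\lambda=\Lambda_H(\lambda)-\Lambda_{\tilde H}(\lambda)$. Some integer $r\ge1$ bounds its rank for uncountably many $\lambda$. The minors $\det[(E_\lambda f_i)(b_j)]_{i,j=0}^r$ are meromorphic in $\lambda$, so they vanish identically. Thus, for either type of window,
$$\operatorname{rank}E_\lambda\le r\qquad\text{for all }\lambda\notin\sigma(H)\cup\sigma(\tilde H).\tag{3}$$
In the rest of this section $O$ is interior.

### Step 1. The coefficients agree on the window

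For $\psi$ in a subspace of $C_c^\infty(O)$ of codimension at most $r$, we have $E_0H\psi=0$. For such $\psi$, the function $\tilde H^{-1}H\psi$ equals $\psi$ on $O$, so $\tilde H\psi=H\psi$. Hence $H-\tilde H$ has finite rank on $C_c^\infty(O)$.

A nonzero differential operator has infinite rank, as one sees from test functions with disjoint supports. Therefore $g=\tilde g$ and $V=\tilde V$ on $O$.

### Step 2. The maximal continuation

A *match* is a local isometry $\varphi$ from an open subset of $M^\circ$ into $\tilde M^\circ$ with $\tilde V\circ\varphi=V$. Give the set of germs of matches the sheaf topology. It is Hausdorff, because a local isometry on a connected set is determined by its germ at one point.

Let $X$ be the connected component containing the germs of $\mathrm{id}_O$. The source and target maps $\pi:X\to M^\circ$ and $\tilde\pi:X\to\tilde M^\circ$ are local diffeomorphisms. The operators $H$ and $\tilde H$ lift to the same operator $H_X$ on $X$. For $\xi\in X$ define
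$$e_\xi=G_0(\pi\xi,\cdot)-\tilde G_0(\tilde\pi\xi,\cdot)\in L^1(O).$$

**Lemma 6.** The functions $e_\xi$, $\xi\in X$, span a space of dimension at most $r$. The maps $\pi$ and $\tilde\pi$ are injective.

*Proof.* Fix $y_0,\dots,y_r\in O$, and let $S$ be the union of their preimages under $\pi$ and $\tilde\pi$. This set is closed and discrete, so $X\setminus S$ is connected.

The determinant $\det[e_{\xi_i}(y_j)]$ is annihilated by $H_X$ in each variable $\xi_i\in X\setminus S$. By (3), it vanishes when all the $\xi_i$ are germs of $\mathrm{id}_O$. Applying (F1) in one variable at a time, we find that it vanishes identically. The $y_j$ were arbitrary, so any $r+1$ of the functions $e_\xi$ are linearly dependent.

Now take two germs in $X$ at the same point, represented by matches $\varphi,\varphi'$ on a ball. All germs of $\varphi$ and $\varphi'$ lie in $X$. Suppose $\varphi\ne\varphi'$. Then on some nonempty open subset of the ball they are injective and have disjoint images. Choose distinct $x_0,\dots,x_r$ in that subset. The functions
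$$\tilde G_0(\varphi' x_i,\cdot)-\tilde G_0(\varphi x_i,\cdot),\qquad 0\le i\le r,$$
lie in the span of the $e_\xi$, and they are independent by Lemma 4. This contradiction shows that $\pi$ is injective. Inverting germs gives the same conclusion for $\tilde\pi$. ∎

We obtain connected open sets $U=\pi(X)$ and $\tilde U=\tilde\pi(X)$, and a bijective match $\Phi=\tilde\pi\circ\pi^{-1}:U\to\tilde U$ extending $\mathrm{id}_O$. We use $\Phi$ to identify functions on $U$ and $\tilde U$. It has three properties.

**(A)** *If a match on a connected open set $W$ has the same germ as $\Phi$ at one point, then $W\subset U$.*

This follows from the definition of $X$.

**(B)** *At most $r$ points $z\in M^\circ$ are limits of sequences $x_n\in U$ for which $\Phi x_n$ tends to $\partial\tilde M$.*

For such a sequence, the Dirichlet condition gives
$$(R_0f)(x_n)-(\tilde R_0f)(\Phi x_n)\to(R_0f)(z),\qquad f\in C_c^\infty(O).$$
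By Lemma 6, the functionals on the left lie in a fixed space of dimension at most $r$. So do their limits, and Lemma 4 gives (B).

**(C)** *For $\tau>0$, the symmetric bilinear form*
$$\beta_\tau(f,h)=\int_Uh\,\big(R_{-\tau^2}f-\tilde R_{-\tau^2}f\big)\,dv$$
*has rank at most $r$ on $C_c^\infty(U)\times C_c^\infty(U)$.*

The function in parentheses solves $(H+\tau^2)w=0$ on the connected set $U$. By (F1), if $\beta_\tau(f,\cdot)$ vanishes on $C_c^\infty(O)$, then it vanishes on $C_c^\infty(U)$. Hence restricting $h$ to $C_c^\infty(O)$ does not change the rank. By symmetry, then restricting $f$ does not change it either. Now apply (3).

### Step 3. Equal short echoes extend the isometry

Call $T>0$ *admissible* at $x\in U$ if $B(x,3T)$ and $B(\Phi x,3T)$ are geodesically convex normal balls in $M^\circ$ and $\tilde M^\circ$, respectively.

**Lemma 7.** Let $T$ be admissible at $x$, and suppose $B=B(x,T/2)\subset U$. Assume that
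$$\mathsf C(t)f=\tilde{\mathsf C}(t)f\ \text{ on }B\qquad\text{for all }f\in C_c^\infty(B),\ |t|<2T .$$
Then $B(x,T)\subset U$.

*Proof.* We have $2\mathsf C(s)\mathsf C(t)=\mathsf C(t+s)+\mathsf C(t-s)$. So the hypothesis shows that the correspondence
$$J:\ \mathsf C(t)f\longmapsto\tilde{\mathsf C}(t)f,\qquad f\in C_c^\infty(B),\ |t|<T,$$
preserves inner products. It extends to a unitary map between the closed spans.

Let $y\in B$ and $0<s\le T$. Choose $0<\eta<s$ with $B(y,\eta)\subset B$. By (F2), the functions $\mathsf C(t)f$ with $f\in C_c^\infty(B(y,\eta))$ and $|t|<s-\eta$ span a dense subspace of $L^2(B(y,s))$. The same holds in $\tilde M$. Hence $J$ maps $L^2(B(y,s))$ onto $L^2(B(\Phi y,s))$, and it intertwines the orthogonal projections:
$$J(\mathbf 1_{B(y,s)}w)=\mathbf 1_{B(\Phi y,s)}\,Jw.\tag{4}$$

Fix $0<T'<T$ and put $B'=B(x,T')$. For $y$ near $x$ we have, on $B'$,
$$\operatorname{dist}(y,\cdot)^2=\int_0^T2s\,(1-\mathbf 1_{B(y,s)})\,ds .$$
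By (4), the restriction of $J$ to $L^2(B')$ intertwines multiplication by $\operatorname{dist}(y,\cdot)^2$ with multiplication by $\operatorname{dist}(\Phi y,\cdot)^2$. Differentiate at $y=x$, using
$$\nabla_y\operatorname{dist}(y,z)^2\big|_{y=x}=-2\exp_x^{-1}z.$$
It follows that $J$ intertwines multiplication by corresponding normal coordinates.

Identify $B'$ with $B(\Phi x,T')$ through
$$\Psi=\exp_{\Phi x}\circ\, d\Phi_x\circ\exp_x^{-1},$$
and put $m=J\mathbf 1_{B'}$. Then $Jw=mw$ for every polynomial $w$ in the coordinates on $B'$, and hence for every $w\in C(\overline{B'})$. Unitarity gives $|m|^2\,d\tilde v=dv$. So $|m|$ is bounded above and below, and $J$ is multiplication by $m$ on $L^2(B')$. By (4),
$$\tilde{\mathsf C}(t)f=m\,\mathsf C(t)f\quad\text{on }B',\qquad f\in C_c^\infty(B),\ |t|<T.\tag{5}$$

Let $z\in B'$. By (F2) with $\mu=\delta_z$, one of the smooth functions $\mathsf C(t)f$ is nonzero at $z$. Hence (5) shows that $m$ is smooth.

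Apply (5) to $Hf=\tilde Hf$. This gives $\tilde H(mw)=mHw$ on $B'$ for all $w=\mathsf C(t)f$. For fixed $z\in B'$, the functional $w\mapsto[\tilde H(mw)-mHw](z)$ is a distribution supported at $z$, so it is zero by (F2). Thus $\tilde H\circ m=mH$ as differential operators on $B'$.

The second-order terms give $\tilde g=g$. The first-order terms then give $\nabla m=0$, and the remaining terms give $\tilde V=V$. So $\Psi$ is a match on $B'$. It has the same germ as $\Phi$ at $x$, and (A) gives $B'\subset U$. Let $T'\to T$. ∎

### Step 4. There are only finitely many obstructions

We claim that $Z=\partial U\cap M^\circ$ is finite. Suppose that it is infinite.

Call $z\in Z$ *touched* if there is a unit speed geodesic $c$ with $c(0)=z$ and $B(c(t),t)\subset U$ for all small $t>0$. Touched points are dense in $Z$. Indeed, take $x\in U$ close to a given point of $Z$, and take a point of $M\setminus U$ nearest to $x$. So there are infinitely many touched points. Fix one geodesic $c$ for each.

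For small $t>0$, the curve $\tilde c=\Phi\circ c$ is a unit speed geodesic. It has a limit $\tilde z\in\tilde M$ as $t\to0$. By (B), after discarding at most $r$ touched points we have $\tilde z\in\tilde M^\circ$. Then $\tilde c$ is smooth up to $t=0$, and $\Phi$ maps $B(c(t),t)$ onto $B(\tilde c(t),t)$ for small $t$.

The map $z\mapsto\tilde z$ is at most two-to-one. To see this, suppose that $\tilde z_1=\tilde z_2$ and that the initial directions of $\tilde c_1,\tilde c_2$ are not opposite. Then the balls $B(\tilde c_i(t),t)$, $i=1,2$, meet for all small $t$. Since $\Phi$ is injective, the balls $B(c_i(t),t)$ also meet. Letting $t\to0$ gives $z_1=z_2$. The assertion follows because three directions cannot be pairwise opposite.

We can therefore choose distinct touched points $z_0,\dots,z_r$ with distinct images $\tilde z_0,\dots,\tilde z_r\in\tilde M^\circ$. Choose $\kappa>0$ so that all mutual distances in both lists are at least $2\kappa$. Take $T>0$ so small that:

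- $2T(r+1)\le\kappa$;
- $T$ is admissible at each $x_i=c_i(T/2)$;
- $B_i=B(x_i,T/2)\subset U$.

Then $B_i\subset B(z_i,T)$ and $\Phi B_i\subset B(\tilde z_i,T)$. So these balls are at mutual distance at least $\kappa$ in both manifolds.

For $f_i,h_i\in C_c^\infty(B_i)$, put
$$k_{ij}(t)=\int_Uh_j\,\big(\mathsf C(t)f_i-\tilde{\mathsf C}(t)f_i\big)\,dv.$$
Since $z_i\in B(x_i,T)\setminus U$, Lemma 7 lets us choose $f_i,h_i$ so that $k_{ii}\not\equiv0$ on $[0,2T)$. By finite speed, $k_{ij}=0$ on $[0,\kappa)$ for $i\ne j$.

On the other hand, $\int_0^\infty e^{-\tau t}\mathsf C(t)\,dt=\tau R_{-\tau^2}$, so $\hat k_{ij}(\tau)=\tau\beta_\tau(f_i,h_j)$. By (C), $\det(\hat k_{ij}(\tau))=0$ for all $\tau>0$. This contradicts Lemma 5 and proves the claim.

### Step 5. Conclusion

Since $Z$ is finite and $d\ge2$, the set $M^\circ\setminus Z$ is connected. The set $U$ is open and closed in it, so $U=M^\circ\setminus Z$. By symmetry, $\tilde U$ is $\tilde M^\circ$ minus a finite set.

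A curve joining two points of $U$ can be pushed off $Z\cup\partial M$ with an arbitrarily small increase in length. Thus $M$ and $\tilde M$ are the completions of the length spaces $U$ and $\tilde U$. Hence $\Phi$ extends to a distance-preserving bijection $M\to\tilde M$.

The extension is a smooth isometry of the interiors, by the Myers–Steenrod theorem. It preserves the hypersurfaces at small constant distance from the boundary, and the geodesics normal to them. So it is smooth up to the boundary. Finally, $\tilde V\circ\Phi=V$ by continuity. ∎

## 4. Proof of Theorem 2 for a boundary window

**A common collar.** Choose nonempty open sets $\Gamma_0,\dots,\Gamma_r\subset O$ at mutual distance at least $\kappa>0$ in both manifolds. Put $T=\kappa/(r+1)$.

Suppose the hypothesis of (F3) fails on every $\Gamma_i$. Products span a dense subspace of $C_c^\infty((0,T)\times\Gamma_i)$. So we can choose $F_i=\chi_i(t)f_i(y)$ in that space, and $h_i\in C_c^\infty(\Gamma_i)$, such that the functions
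$$k_{ij}(t)=\int_Oh_j\,\big(\partial_\nu u^{F_i}-\partial_\nu\tilde u^{F_i}\big)(t)\,dS_g$$
satisfy $k_{ii}\not\equiv0$ on $[0,T)$. They are bounded, by conservation of the higher energies. For $i\ne j$ they vanish on $[0,\kappa)$. Moreover,
$$\hat k_{ij}(\tau)=\hat\chi_i(\tau)\int_Oh_j\,E_{-\tau^2}f_i\,dS_g .$$
Lemma 5 now contradicts (3).

Hence (F3) applies on some $\Gamma_i$. The two media share a set $\Gamma'\times[0,\varepsilon)$, where we may take $\Gamma'$ connected.

**Reduction to an interior window.** Let $O'=\Gamma'\times(0,\varepsilon)$, and let $\mathcal F=C_c^\infty(\Gamma')\cap\ker E_\lambda$. The space $\mathcal F$ has codimension at most $r$ in $C_c^\infty(\Gamma')$. For $f\in\mathcal F$, the functions $P_\lambda f$ and $\tilde P_\lambda f$ have the same Cauchy data on $\Gamma'$. So they agree on $O'$.

For $h\in C_c^\infty(O')$, the function $w=(R_\lambda h-\tilde R_\lambda h)|_{O'}$ solves the homogeneous equation and vanishes on $\Gamma'$. By Green's formula, with the outward normal,
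$$\int_{\Gamma'}f\,\partial_\nu w\,dS=-\int_{O'}h\,(P_\lambda f-\tilde P_\lambda f)\,dv=0\qquad(f\in\mathcal F).$$
So $\partial_\nu w|_{\Gamma'}$ lies in a space of dimension at most $r$ that does not depend on $h$. By (F1), it determines $w$. Thus (3) holds for the interior window $O'$. Section 3 gives an isometry $\Phi:M\to\tilde M$ with $\tilde V\circ\Phi=V$ that fixes $O'$, and hence fixes $\Gamma'$.

**The isometry fixes all of $O$.** The operator $\Lambda_H(0)$ is pseudodifferential with principal symbol $|\xi|_g$. A finite-rank difference of two such operators has zero principal symbol. So the two induced metrics on $O$ agree. Now $\Phi|_O$ and the inclusion $O\subset\partial\tilde M$ are local isometries of the connected manifold $O$. They agree on $\Gamma'$, so they coincide. ∎

## 5. Proof of Theorem 1

Write $K=QA$, where $Au=(u(a_j))_j$ and $Qc=\sum c_jq_j$. Then
$$(L-\lambda)^{-1}=R_\lambda-R_\lambda Q\,(I+AR_\lambda Q)^{-1}AR_\lambda.\tag{6}$$
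By (F4), the matrix $I+AR_\lambda Q$ is invertible far out on nonreal rays. So $L$ has compact resolvent, and this resolvent is meromorphic as a map from $L^p$ to $D$.

Let $\mathcal N$ be the field of meromorphic functions on $\mathbb C$ that are of bounded type in both the upper and the lower half-plane. Bounded type means a quotient of bounded analytic functions.

**Lemma 8.** For $\phi\in L^p$ and $x\in M$, the functions $(R_\lambda\phi)(x)$ and $((L-\lambda)^{-1}\phi)(x)$ belong to $\mathcal N$ and tend to $0$ along nonreal rays. An entire function in $\mathcal N$ that tends to $0$ along nonreal rays is identically zero.

*Proof.* Let $\lambda_n,\phi_n$ be the eigenvalues and orthonormal eigenfunctions of $H$. Fix an integer $k>d/4$. Then
$$(R_\lambda\phi)(x)=\sum_{i<k}\lambda^i(H^{-i-1}\phi)(x)+\lambda^k\sum_n\frac{c_n}{\lambda_n-\lambda},\qquad c_n=\lambda_n^{-k}\langle\phi,\phi_n\rangle\phi_n(x).$$
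Since $H^{-k}$ maps $L^2$ into $C(M)$, we have $\sum|c_n|<\infty$. So the last series is a linear combination of four Herglotz functions, and it lies in $\mathcal N$. The first assertion now follows from (6) and (F4).

By Krein's theorem [19], an entire function in $\mathcal N$ has exponential type. Apply the Phragmén–Lindelöf principle in the four sectors bounded by the diagonals, and then Liouville's theorem. ∎

**Lemma 9.** $\mathcal I_L=\{0\}$ if and only if $L$ has no hidden mode. In particular, $\mathcal I_H=\{0\}$.

*Proof.* Every hidden mode lies in $\mathcal I_L$. Conversely, let $0\neq\phi\in\mathcal I_L$. By Lemma 8, the function $(L-\lambda)^{-1}\phi$ is not entire. Its leading Laurent coefficient at a pole is a hidden mode. By (F1), $H$ has no hidden mode. ∎

**Part 1.** Put $\Theta(\lambda)=\mathcal B(L-\lambda)^{-1}$. The solution of (2) is $P_\lambda f-(L-\lambda)^{-1}KP_\lambda f$. Together with the resolvent identity, this gives
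$$\Lambda_L=\Lambda_H-\Theta KP_\lambda,\qquad \Theta=\mathcal BR_\lambda-\Theta KR_\lambda.\tag{7}$$

Suppose $\Lambda_L=\Lambda_{\tilde L}$. By (7), the difference $\Lambda_H-\Lambda_{\tilde H}$ has rank at most $N+\tilde N$ outside a discrete set. By Theorem 2 we may identify the media.

List the sensors of both systems together, allowing zero profiles. Then (7) gives
$$\sum_j(P_\lambda f)(a_j)\,\big(\Theta q_j-\tilde\Theta\tilde q_j\big)=0\qquad\text{for all }f\in C_c^\infty(O).$$
By Lemma 4,
$$\Theta q_j=\tilde\Theta\tilde q_j\qquad\text{for all }j.\tag{8}$$
In other words, $\Theta K=\tilde\Theta\tilde K$. The second identity in (7) now gives $\Theta=\tilde\Theta$. So (8) says that $q_j-\tilde q_j\in\mathcal I_L$.

Conversely, suppose the media coincide and $\Theta(K-\tilde K)=0$. Then
$$\tilde\Theta=\Theta+\Theta(K-\tilde K)(\tilde L-\lambda)^{-1}=\Theta.$$
Hence (8) holds, and (7) gives $\Lambda_L=\Lambda_{\tilde L}$.

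**Part 2.** The probed spectra determine $\Lambda_L$. If there is no hidden mode, Part 1 and Lemma 9 give uniqueness.

Conversely, let $\phi$ be a hidden mode with eigenvalue $\lambda_0$. Choose a nonzero linear combination $\mu$ of two interior point evaluations with $\mu(\phi)=0$. Put
$$\tilde Lu=Lu+\mu(u)\phi.$$
This system is not equivalent to $L$, because the only isometry of $M$ fixing the window is the identity.

Because of $\phi$, the number $\lambda_0$ belongs to every probed spectrum of both systems. For $\lambda\ne\lambda_0$, consider the linear bijection
$$u\longmapsto\tilde u=u+\frac{\mu(u)}{\lambda-\lambda_0}\,\phi .$$
It preserves $\mathcal Bu$ and $u|_{\partial M}$, and it satisfies $(\tilde L-\lambda)\tilde u=(L-\lambda)u$. So all the probed spectra coincide.

**Part 3.** The closed subspace $Y=\ker(\mathcal BH^{-1})\subset L^p$ has infinite codimension, because $\mathcal B(D)$ is infinite dimensional. Write $[q]$ for the class of $q$ in $L^p/Y$. Let $\mathcal K_n\subset L^p/Y$ be the closure of the image of the ball of radius $n$ in $D$. This set is compact.

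Let $\Sigma_n$ be the set of tuples $(q_j)$ such that $\sum c_j[q_j]\in\mathcal K_n$ for some $c$ with $\max|c_j|=1$. It is closed.

If $\phi$ is a hidden mode with eigenvalue $\lambda$, then $c=A\phi$ is nonzero by (F1). Normalize so that $\max|c_j|=1$. Since $H\phi\in Y$, we have $\sum c_j[q_j]=[\lambda\phi]$. So $(q_j)$ lies in some $\Sigma_n$.

It remains to show that $\Sigma_n$ has empty interior. Given $(q_j)$ and $\varepsilon>0$, choose a finite-dimensional space $F\subset L^p/Y$ containing the $[q_j]$ and an $\varepsilon/2$-net of $\mathcal K_n$. Auerbach's lemma, applied in the quotient by $F$, gives $v_1,\dots,v_N\in L^p$ with
$$\|v_j\|\le2,\qquad \operatorname{dist}\Big(\sum c_j[v_j],F\Big)\ge\max|c_j|\quad\text{for all }c .$$
Then $(q_j+\varepsilon v_j)_j\notin\Sigma_n$.

**Part 4.** Identify the media by Part 1. Put $\omega(\lambda)=1+(R_\lambda q)(a)$. Then $\Theta q=\mathcal BR_\lambda q/\omega$. This is not identically zero, because $\mathcal I_H=\{0\}$. So (8) forces $\tilde a=a$ and
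$$\mathcal BR_\lambda q/\omega=\mathcal BR_\lambda\tilde q/\tilde\omega.$$

By the Weinstein–Aronszajn formula [20, IV.6], the order of $\omega$ at each point is the algebraic multiplicity for $L$ minus that for $H$. Hence $\omega/\tilde\omega$ is entire. Lemma 8, applied to $\omega/\tilde\omega-1$, gives $\omega=\tilde\omega$. Therefore $q-\tilde q\in\mathcal I_H=\{0\}$. ∎

**Remark.** For an interior window, Lemma 8 shows that $\Lambda_L$ is determined by its poles and principal parts. These are the non-self-adjoint form of Gel'fand's local spectral data. Each principal part has finite rank, so by Theorem 2 finitely many of them can be omitted without losing the medium.

## 6. Proof of Theorem 3

As in [1], let $C,S$ solve $\ell y=\lambda y$ with $C(a)=S'(a)=1$ and $C'(a)=S(a)=0$. They form a basis of solutions, and $S$ solves the local equation $-S''+VS=\lambda S$.

Their Cauchy data at $0$ and $1$ form a $4\times2$ matrix $\mathcal Y(\lambda)$. Its six minors are
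$$W_j=(CS'-C'S)(j),\qquad \Delta_{ij}=C^{(i)}(0)S^{(j)}(1)-S^{(i)}(0)C^{(j)}(1),\qquad i,j\in\{0,1\}.$$
They satisfy
$$\Delta_{00}\Delta_{11}-\Delta_{01}\Delta_{10}=W_0W_1.\tag{9}$$
The four characteristic determinants are $\Delta_{00}$, $\Delta_{01}$, $\Delta_{10}$ and
$$\Delta_\gamma=W_0+\gamma(\Delta_{10}-\Delta_{01})+\gamma^2W_1.$$

Put $\lambda=\rho^2$. Since $(CS'-C'S)'=-qS$, we have $W_j=1-\int_a^jqS\,dx$. The transformation operator for $S$ [21] then gives
$$1-W_1=\int_0^{1-a}w(t)\frac{\sin\rho t}{\rho}\,dt,\qquad w(t)=q(a+t)+\int_t^{1-a}k(s,t)\,q(a+s)\,ds.\tag{10}$$
The kernel $k$ is continuous and depends only on $V|_{(a,1)}$. The Volterra map $q\mapsto w$ is invertible, and $w$ vanishes near $1-a$ if and only if $q$ vanishes near $1$. There is a reflected formula for $W_0$.

Write $\mathcal E_s=e^{|\operatorname{Im}\rho|\,|s|}$. The usual integral equations and the Riemann–Lebesgue lemma give, as $|\rho|\to\infty$,
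$$
\begin{aligned}
C(a+s)&=\cos\rho s+\frac{\sin\rho s}{2\rho}\int_a^{a+s}V\,dx+o(\mathcal E_s/|\rho|),\\
S(a+s)&=\frac{\sin\rho s}{\rho}+O(\mathcal E_s/|\rho|^2),\\
W_j&=1+o(\mathcal E_{j-a}/|\rho|).
\end{aligned}\tag{11}
$$
Also $C'(a+s)=-\rho\sin\rho s+O(\mathcal E_s)$ and $S'(a+s)=\cos\rho s+O(\mathcal E_s/|\rho|)$.

The four determinants are therefore entire of order $1/2$ in $\lambda$. As $\lambda\to-\infty$, they are asymptotic to $\rho^{-1}\sin\rho$, $\cos\rho$, $-\cos\rho$ and $-2\gamma\cos\rho$, respectively. By Hadamard's theorem they are determined by their zeros. Moreover, for large $n$ and some $c>0$,
$$|\Delta_{00}|\ge c\,\mathcal E_1/|\rho|\qquad\text{on the circles }|\rho|=\pi(n+\tfrac12).\tag{12}$$

### Part 1

Let $(\tilde V,\tilde q,\tilde a)$ have the same four spectra.

*All six minors agree.* By (9),
$$\Delta_{11}-\tilde\Delta_{11}=(W_0W_1-\tilde W_0\tilde W_1)/\Delta_{00}.$$
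By (11) and (12), this entire function tends to zero on the circles. So it vanishes, and $W_0W_1=\tilde W_0\tilde W_1$.

Equality of the determinants $\Delta_\gamma$ gives $W_0+\gamma^2W_1=\tilde W_0+\gamma^2\tilde W_1$. Hence, with a constant sign,
$$W_0-\gamma^2W_1=\pm(\tilde W_0-\gamma^2\tilde W_1).$$
Let $\lambda\to+\infty$. Since $\gamma^2\ne1$, the sign is plus. Thus $W_j=\tilde W_j$ for $j=0,1$.

*The sensor.* By (10), we have $w=\tilde w$ after extension by zero. If $\tilde a>a$, then $w$ vanishes near $1-a$, so $q$ vanishes near $1$. Similarly, $\tilde a<a$ forces $q$ to vanish near $0$. So the support condition implies $\tilde a=a$.

*The coefficients.* Now let $\tilde a=a$. The absence of hidden modes means that $\mathcal Y(\lambda)$ has rank two for every $\lambda$. Since the minors agree, $\tilde{\mathcal Y}(\lambda)$ has the same column space. By Cramer's rule, there are entire functions $\alpha,\beta$ such that $\tilde S$ and $\alpha C+\beta S$ have the same Cauchy data at both ends. In particular,
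$$\alpha=\frac{\tilde S(0)S(1)-S(0)\tilde S(1)}{\Delta_{00}},\qquad \beta=\frac{C(0)\tilde S(1)-\tilde S(0)C(1)}{\Delta_{00}} .$$
By (11) and (12), $\alpha\to0$ and $\beta\to1$ on the circles. So $\alpha=0$ and $\beta=1$.

Thus the Weyl functions $S'(0)/S(0)$ and $S'(1)/S(1)$ of the local equation on $(0,a)$ and on $(a,1)$ are the same for $V$ and $\tilde V$. The Borg–Marchenko theorem, which holds for complex potentials [22], gives $V=\tilde V$. Then (10) and its reflection give $q=\tilde q$.

### Part 2

Take $V=0$, $a=\frac12$ and $q=\varepsilon q_0$, where $q_0\in C_c^\infty(\frac12,1)$ is real and nonzero. Put $\tilde a=\frac14$ and $l=\frac34$. Let $\varphi,\psi$ solve $\ell y=\lambda y$ with Cauchy data $(1,0)$ and $(0,1)$ at $\frac14$. Then
$$
\begin{aligned}
\varphi(1)&=\cos\rho l+\cos(\rho/4)\int\frac{\sin\rho(1-t)}{\rho}\,q(t)\,dt,\\
\psi(1)&=\frac{\sin\rho l}{\rho}+\frac{\sin(\rho/4)}{\rho}\int\frac{\sin\rho(1-t)}{\rho}\,q(t)\,dt,\\
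\psi'(1)&=\cos\rho l+\frac{\sin(\rho/4)}{\rho}\int\cos\rho(1-t)\,q(t)\,dt .
\end{aligned}
$$
Each correction term is $O(\varepsilon\,\mathcal E_l\,(1+|\rho|)^{-m})$ for every $m$.

Fix a small $\varepsilon>0$. By Rouché's theorem and conjugation symmetry, the zeros of $\psi(1)$ and $\psi'(1)$ in $\lambda$ are real and simple, and they interlace. They differ from $(\pi n/l)^2$ and $(\pi(n-\frac12)/l)^2$, respectively, by square-summable sequences.

By [21, Theorem 3.4.1], two such sequences are the Dirichlet and Dirichlet–Neumann spectra of a real potential $\tilde V\in L^2(\frac14,1)$ with mean zero. Hadamard's theorem gives
$$\tilde S(1)=\psi(1),\qquad \tilde S'(1)=\psi'(1).$$
Since $\psi(1)\not\equiv\rho^{-1}\sin\rho l$, we have $\tilde V\ne0$.

Using (10) for $\tilde V$, choose a real $\tilde q\in L^2(\frac14,1)$ with $\tilde w(t)=q(\frac12+t)$, extended by zero. Then $\tilde W_1=W_1=(\varphi\psi'-\varphi'\psi)(1)$. Therefore
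$$\big(\tilde C(1)-\varphi(1)\big)\,\psi'(1)=\big(\tilde C'(1)-\varphi'(1)\big)\,\psi(1).$$
The functions $\psi(1)$ and $\psi'(1)$ have no common zero, so $(\tilde C(1)-\varphi(1))/\psi(1)$ is entire. By (11) and $\int\tilde V=0$, it tends to zero on the circles $|\rho|=\pi(n+\frac12)/l$. Hence $\tilde C(1)=\varphi(1)$ and $\tilde C'(1)=\varphi'(1)$.

Finally, put $\tilde V=\tilde q=0$ on $(0,\frac14)$. The bases $(\tilde C,\tilde S)$ and $(\varphi,\psi)$ then have the same Cauchy data at $0$ and at $1$. So all characteristic determinants of the two triples coincide. Neither triple has a hidden mode, because $W_0=\tilde W_0=1$. ∎

## References

1. S. Buterin, Y.-T. Hu, *Inverse spectral problems for Hill-type operators with frozen argument*, arXiv:2008.07147.
2. M. Kuznetsova, *Necessary and sufficient conditions for the spectra of the Sturm–Liouville operators with frozen argument*, Appl. Math. Lett. 131 (2022), 108035.
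3. O. Dobosevych, R. Hryniv, *Reconstruction of differential operators with frozen argument*, Axioms 11 (2022), 24.
4. M. Kuznetsova, *On recovering non-local perturbation of non-selfadjoint Sturm–Liouville operator*, arXiv:2307.10075.
5. C.-T. Shieh, T.-M. Tsai, *Inverse spectral problem of Sturm–Liouville equation with many frozen arguments*, arXiv:2407.14889.
6. M. Kuznetsova, *On the problem of recovery of Sturm–Liouville operator with two frozen arguments*, arXiv:2504.08561.
7. M. Belishev, Y. Kurylev, *To the reconstruction of a Riemannian manifold via its spectral data (BC-method)*, Comm. PDE 17 (1992).
8. D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. PDE 20 (1995).
9. A. Katchalov, Y. Kurylev, M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.
10. G. Eskin, *A new approach to hyperbolic inverse problems*, Inverse Problems 22 (2006); arXiv:math/0505452.
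11. Y. Kurylev, L. Oksanen, G. Paternain, *Inverse problems for the connection Laplacian*, J. Differential Geom. 110 (2018); arXiv:1509.02645.
12. T. Helin, M. Lassas, L. Oksanen, T. Saksala, *Correlation based passive imaging with a white noise source*, J. Math. Pures Appl. 116 (2018).
13. R. Bosi, Y. Kurylev, M. Lassas, *Reconstruction and stability in Gelfand's inverse interior spectral problem*, Anal. PDE 15 (2022).
14. H. Isozaki, *Some remarks on the multi-dimensional Borg–Levinson theorem*, J. Math. Kyoto Univ. 31 (1991).
15. A. Katchalov, Y. Kurylev, *Multidimensional inverse problem with incomplete boundary spectral data*, Comm. PDE 23 (1998).
16. *Inverse problems with a single random measurement*, preprint, arXiv:2612.13517.
17. M. Lassas, G. Uhlmann, *On determining a Riemannian manifold from the Dirichlet-to-Neumann map*, Ann. Sci. École Norm. Sup. 34 (2001).
18. S. Agmon, *On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems*, Comm. Pure Appl. Math. 15 (1962).
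19. B. Ya. Levin, *Lectures on Entire Functions*, AMS, 1996.
20. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1976.
21. V. A. Marchenko, *Sturm–Liouville Operators and Applications*, Birkhäuser, 1986.
22. B. M. Brown, R. A. Peacock, R. Weikard, *A local Borg–Marchenko theorem for complex potentials*, J. Comput. Appl. Math. 148 (2002).
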